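\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Stability of shocks without traces]{A short proof of the $L^2$ stability of shocks among finite-entropy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras Hip and Lamy proved that entropic shocks of $\partial_t u+\partial_x f(u)=0$, with $f$ uniformly convex, are stable in $L^2$ up to a Lipschitz shift among weak solutions whose entropy production $\mu$ is a signed measure. We give a short, self-contained proof of their theorem, in the sharper form
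\begin{align*}
\int |u(t,\cdot)-u_0^{shock}(\cdot-X(t))|^2\,dx\leq \int |u_0-u_0^{shock}|^2\,dx+2\mu_+([0,t]\times\R),
\end{align*}
together with its local version and the bound on the shift. The constant $2$ is optimal. The proof uses no traces along curves, no generalized characteristics and no structure theorem for $\mu$. Instead, the shift is read off from the Hamilton--Jacobi potential of $u$, by testing the entropy balance against a truncation of that potential.
\end{abstract}

\maketitle

\section{Introduction}

This note is about bounded weak solutions of the scalar conservation law
\begin{align}\label{eq:scl}
\partial_t u+\partial_x f(u)=0,\qquad 0<t<T,\ x\in\R,
\end{align}
with a convex flux $f$, such as Burgers' flux $f(u)=u^2/2$. The production of the quadratic entropy is the distribution
\begin{align}\label{eq:mu}
\mu=\partial_t\frac{u^2}{2}+\partial_x q(u),\qquad q'(v)=vf'(v).
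\end{align}
It is nonpositive when $u$ is an entropy solution. We allow it to change sign, and ask how far $u$ can then move away from a shock.

\subsection*{Finite-entropy solutions}

A bounded weak solution is a \emph{finite-entropy solution} if the productions of all convex entropies are Radon measures. This class arises in the study of large deviations \cite{varadhan,bbmn}, where one wants to measure the distance to entropy solutions by the positive part $\mu_+$ of $\mu=\mu_+-\mu_-$. As in \cite[(1.6)]{CL}, a finite-entropy solution is identified with its time-continuous representative, whose existence follows from \cite{vasseur} and gives a meaning to $u(t,\cdot)$ for every $t$. We retain only these two features:
\begin{align}\label{eq:hyp}
u\in C([0,T];L^1_{loc}(\R)),\qquad \mu\text{ is a Radon measure on }[0,T]\times\R.
\end{align}

The $L^2$ stability of shocks up to a shift was proved for entropy solutions by Leger \cite{leger} and Leger and Vasseur \cite{LV}, with the relative entropy method of Dafermos \cite{dafermos} and DiPerna \cite{diperna}. Contreras Hip and Lamy \cite{CL} extended it to finite-entropy solutions, with a bound on the shift obtained as in \cite{KV}.

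\subsection*{Traces and generalized characteristics}

In \cite{CL} the shock is moved along a generalized characteristic of $u$. The proof combines the strong trace theorem of \cite{vasseur}, an additional \emph{very strong trace} assumption needed to construct the characteristic, the description of the jump part of $\mu$ from \cite{DOW03}, and a case-by-case estimate of a dissipation rate depending on four states. Contreras Hip, Lamy and Marconi \cite{CLM} later removed the additional assumption. They construct the characteristic from Marconi's Lagrangian representation and keep the rest of the argument. The proof below needs none of these ingredients.

\subsection*{The stability theorem}

Fix $u_\ell>u_r$ and consider the shock
\begin{align*}
&u^{shock}(t,x)=u_0^{shock}(x-\sigma t),\qquad \sigma=\frac{f(u_\ell)-f(u_r)}{u_\ell-u_r},\\
&u_0^{shock}=u_\ell\mathbf 1_{x<0}+u_r\mathbf 1_{x>0}.
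\end{align*}

\begin{theorem}\label{t:main}
Let $f\in C^1(\R)$ be convex, and let $u$ be a bounded weak solution of \eqref{eq:scl} satisfying \eqref{eq:hyp}, with $u(0,\cdot)=u_0$. Let $S,M>0$ be such that $|f'|\leq S$ and $f'$ is $M$-Lipschitz on $I=[\min(u_r,\inf u),\max(u_\ell,\sup u)]$.

Then there is a Lipschitz function $h\colon[0,T]\to\R$ with $h(0)=0$ such that, for every $t\in[0,T]$ and $R>0$,
\begin{align}\label{eq:stab}
\int_{-R}^R|u(t,x)-u^{shock}(t,x-h(t))|^2\,dx
&\leq\int_{-R-St}^{R+St}|u_0-u_0^{shock}|^2\,dx\\
&\quad+2\mu_+([0,t]\times[-R-St,R+St]),\nonumber
\end{align}
and
\begin{align}\label{eq:drift}
\frac{u_\ell-u_r}{M}\int_0^t h'(s)^2\,ds
&\leq\int_{-2St}^{2St}|u_0-u_0^{shock}|^2\,dx\\
&\quad+2\mu_+([0,t]\times[-2St,2St]).\nonumber
\end{align}
\end{theorem}

\begin{remark}
The main result of \cite{CL}, Theorem~1.1 there, assumes $f''\geq\alpha>0$ and takes $M=\sup_I f''$, $S=\sup_I|f'|$. It states \eqref{eq:stab} with $CM^3/\alpha^3$ in place of $2$, and \eqref{eq:drift} with $c\alpha/M^2$ in place of $1/M$ and $M^3/\alpha^3$ in place of $2$, for absolute constants $C,c>0$. Since $\alpha\leq M$, Theorem~\ref{t:main} contains it, with $C=2$ and $c=1/2$. We do not treat the complementary result of \cite{CL} on $BV$ initial data.
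\end{remark}

\begin{remark}
The constant $2$ in \eqref{eq:stab} cannot be lowered. Take Burgers' flux and $u_\ell=-u_r=1$. Let $v\geq0$ be an entropy solution containing a shock, such that $v-1$ has compact support in $[0,T]\times(0,\infty)$. Set $u(t,x)=v(T-t,-x)$ for $x<0$ and $u=-1$ for $x>0$. Then $\mu_+$ is the nonzero restriction of $\mu$ to $\{x<0\}$, so \eqref{eq:stab} is an equality for $h=0$, $t=T$ and large $R$. No other shift does better, because $u$ has the sign of $-x$.
\end{remark}

The proof starts from the following observation. Normalize the states to $u_\ell=-u_r=a$, and let $\phi$ be the potential defined by $\partial_x\phi=u$, $\partial_t\phi=-f(u)$. The relative entropy between $u(t,\cdot)$ and a shock placed at $y$ depends on $y$ only through the term $-2a\phi(t,y)$. As $\phi$ is Lipschitz, this term makes sense along any curve, with no need for traces. We look for a curve along which $2a\phi$ loses no more than the entropy $\mu_-$ dissipated on the curve. That loss then cancels against the negative part of $\mu$ in the entropy balance, and only $\mu_+$ is left. The curve is obtained by iterating a one-step estimate, Proposition~\ref{p:step}.

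To prove that estimate we test the entropy balance against the positive part of $\phi$ minus a comparison function. This device comes from De Lellis, Otto and Westdickenberg \cite{DOW04} and its quantitative version by Lamy and Otto \cite{LO}, and goes back to Tartar's div-curl argument \cite{tartar}. Those two papers use it to control minima of $\phi$ minus a comparison function by $\mu_+$. Here we control maxima by $\mu_-$, and the cancellation just described requires the exact constant. We reach it by comparing with a solution of the Hamilton--Jacobi equation for the \emph{moving average} of $f$, and by lowering the truncation level at the rate at which entropy is dissipated. The only sign we need is Leger's monotonicity of the normalized relative entropy flux \cite{leger}. The curve in \cite{CLM} is also built by iterating over short time steps, although the step is of a different nature.

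\subsection*{Outline}

Section~\ref{s:step} contains the one-step estimate. In section~\ref{s:proof} we iterate it and deduce Theorem~\ref{t:main}.

\section{Lower bound on the potential $\phi$}\label{s:step}

Neither $\mu$ nor the statement of Theorem~\ref{t:main} changes if we subtract a constant from $u,u_\ell,u_r$ and translate $f$ accordingly, add a constant to $f$, or replace $f$ outside $I$ by its tangent lines at the endpoints. So from now on
\begin{align*}
u_\ell=-u_r=a>0,\qquad \int_{-a}^a f=0,\qquad |f'|\leq S\ \text{ and }\ 0\leq f''\leq M\ \text{ a.e. on }\R.
\end{align*}
The moving average of $f$ is then a $C^2$ function:
\begin{align}\label{eq:g}
g(k)=\frac1{2a}\int_{k-a}^{k+a}f,\qquad g(0)=0,\quad g'(0)=\sigma,\quad |g'|\leq S,\quad 0\leq g''\leq M.
\end{align}
The relative entropy and its flux are
\begin{align*}
\eta(u|v)=\frac{(u-v)^2}{2},\qquad q(u;v)=\int_v^u(\xi-v)f'(\xi)\,d\xi=\eta(u|v)V(u,v),
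\end{align*}
where $V(u,v)=2\int_0^1\theta f'(\theta u+(1-\theta)v)\,d\theta$. Clearly $|V|\leq S$, and $V$ is nondecreasing in $v$. Since $\partial_v q(u;v)=f(v)-f(u)$, we have for all $k\in\R$
\begin{align}\label{eq:diff}
\begin{aligned}
\eta(u|k-a)-\eta(u|k+a)&=2a\,(u-k),\\
q(u;k-a)-q(u;k+a)&=2a\,(f(u)-g(k)).
\end{aligned}
\end{align}
For any $C^1$ function $v(t,x)$, equations \eqref{eq:scl} and \eqref{eq:mu} give the usual identity
\begin{align}\label{eq:rel}
\partial_t\eta(u|v)+\partial_x q(u;v)=\mu-(u-v)\partial_t v-(f(u)-f(v))\partial_x v.
\end{align}
Because $u$ is continuous in time, $|\mu|$ gives no mass to the lines $\{t\}\times\R$. For the same reason, \eqref{eq:rel} can be tested on a strip $[t_1,t_2]\times\R$ against any Lipschitz function with bounded support, with the usual boundary terms at $t_1$ and $t_2$.

Finally, by \eqref{eq:scl} there is a Lipschitz function $\phi$ on $[0,T]\times\R$ with
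\begin{align*}
\partial_t\phi=-f(u),\qquad\partial_x\phi=u,
\end{align*}
and by continuity $\partial_x\phi(t,\cdot)=u(t,\cdot)$ for every $t$.

\begin{proposition}\label{p:step}
Let $0\leq t_0<t_0+\tau\leq T$ and $x_0\in\R$, and set $K=[t_0,t_0+\tau]\times[x_0-2S\tau,x_0+2S\tau]$. There is a speed $\lambda\in[-S,S]$ such that
\begin{align*}
\phi(t_0+\tau,x_0+\lambda\tau)-\phi(t_0,x_0)\geq\frac{\tau}{2M}(\lambda-\sigma)^2-\frac{\mu_-(K)}{2a}.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{p:step}]
We may take $(t_0,x_0)=(0,0)$ and $\phi(0,0)=0$. Let $\nu$ be the atomless measure on $[0,\tau]$ given by $\nu(A)=\mu_-(A\times[-2S\tau,2S\tau])$. For $\delta>0$ set
\begin{align*}
m(t)=\delta+\frac{\nu([0,t])}{2a}.
\end{align*}

\medskip
\noindent\textbf{Step 1: the comparison function.}
We solve $\partial_t\zeta+g(\partial_x\zeta)=0$ with initial datum $x^2/(2\delta)$ by Hopf's formula:
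\begin{align}\label{eq:zeta}
\zeta(t,x)=\max_{\kappa\in\R}\Big\{\kappa x-tg(\kappa)-\frac\delta2\kappa^2\Big\}.
\end{align}
The maximum is attained at the unique solution $k=k(t,x)$ of $\delta k+tg'(k)=x$. This function is $C^1$ by the implicit function theorem, and $\partial_x\zeta=k$, $\partial_t\zeta=-g(k)$. Hence $w=\phi-\zeta$ satisfies
\begin{align*}
w(0,0)=0,\qquad \partial_x w=u-k,\qquad\partial_t w=-(f(u)-g(k)).
\end{align*}
Choosing $\kappa=\pm S\tau/\delta$ in \eqref{eq:zeta} gives $\zeta\geq S^2\tau^2/(2\delta)$ on the lateral sides $x=\pm2S\tau$ of $K$. We take $\delta$ so small that $w+m(\tau)<0$ on these sides.

Write $\eta_\pm=\eta(u|k\pm a)$ and $q_\pm=q(u;k\pm a)$, and let $P=\eta_++\eta_-$, $Q=q_++q_-$. By \eqref{eq:rel},
\begin{align}\label{eq:PQ}
\partial_tP+\partial_xQ=2\mu+b,
\end{align}
where the function $b$ is bounded on $K$. As $P=(u-k)^2+a^2$, we have
\begin{align}\label{eq:P}
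P\geq a^2,\qquad P\geq2a|\partial_xw|.
\end{align}
Moreover \eqref{eq:diff} and the monotonicity of $V$ give
\begin{align}\label{eq:sign}
2a\,(P\,\partial_tw+Q\,\partial_xw)
&=(\eta_++\eta_-)(q_+-q_-)+(q_++q_-)(\eta_--\eta_+)\\
&=2\eta_+\eta_-\big(V(u,k+a)-V(u,k-a)\big)\geq0.\nonumber
\end{align}

\medskip
\noindent\textbf{Step 2: $w(\tau,z_\delta)+m(\tau)>0$ for some $z_\delta\in[-2S\tau,2S\tau]$.}
Let $m_n$ be the piecewise affine interpolant of $m$ at the points $j\tau/n$. It is nondecreasing and agrees with $m$ at $0$ and $\tau$. Fix $L$ with $La^2\geq\sup_K|b|$, and define
\begin{align*}
\chi_n=e^{Lt}\,(w+m_n(t))_+\,\mathbf 1_{|x|\leq 2S\tau},\qquad\beta_n(t)=\max_x\chi_n(t,x).
\end{align*}
The function $\chi_n$ vanishes on the lateral sides of $K$, so it is Lipschitz on $[0,\tau]\times\R$. Testing \eqref{eq:PQ} against it, we find
\begin{align*}
\Big[\int\chi_nP\,dx\Big]_{t=0}^{t=\tau}
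&=\iint_K(LP+b)\chi_n\,dx\,dt+2\int_K\chi_n\,d\mu\\
&\quad+\iint_{\{\chi_n>0\}}e^{Lt}\big(P\,\partial_tw+Q\,\partial_xw+P\,m_n'\big)\,dx\,dt.
\end{align*}
Here $LP+b\geq0$, and $\int_K\chi_n\,d\mu\geq-\int\beta_n\,d\nu$. For the last integral we use \eqref{eq:sign}, together with the following consequence of \eqref{eq:P}:
\begin{align*}
\int_{\{\chi_n(t,\cdot)>0\}}e^{Lt}P\,dx\geq2a\int|\partial_x\chi_n|\,dx\geq4a\,\beta_n(t).
\end{align*}
The result is
\begin{align*}
\Big[\int\chi_nP\,dx\Big]_{t=0}^{t=\tau}\geq4a\int_0^\tau\beta_n\,m_n'\,dt-2\int_0^\tau\beta_n\,d\nu.
\end{align*}
The left-hand side does not depend on $n$. The right-hand side tends to $0$. Indeed $m_n\to m$ uniformly, so the continuous functions $\beta_n$ converge uniformly and the measures $2a\,m_n'\,dt$ converge weakly to $\nu$. Therefore $\int\chi_nP\,dx$ is at least as large at time $\tau$ as at time $0$, where it is positive because $\chi_n(0,0)=\delta$ and $P\geq a^2$. In particular $\chi_n(\tau,\cdot)$ is not identically zero, as claimed.

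\medskip
\noindent\textbf{Step 3: the limit $\delta\to0$.}
By Step 2 and \eqref{eq:zeta},
\begin{align*}
\phi(\tau,z_\delta)+\delta+\frac{\mu_-(K)}{2a}\geq\kappa z_\delta-\tau g(\kappa)-\frac\delta2\kappa^2\qquad\forall\kappa\in\R.
\end{align*}
Along a sequence $\delta\to0$ the points $z_\delta$ converge to some $\lambda\tau$, and then
\begin{align*}
\phi(\tau,\lambda\tau)+\frac{\mu_-(K)}{2a}\geq\tau\big(\kappa\lambda-g(\kappa)\big)\qquad\forall\kappa\in\R.
\end{align*}
Since $g(\kappa)\leq S|\kappa|$, letting $\kappa\to\pm\infty$ shows that $|\lambda|\leq S$. Since $g(\kappa)\leq\sigma\kappa+M\kappa^2/2$ by \eqref{eq:g}, the choice $\kappa=(\lambda-\sigma)/M$ gives the stated inequality.
\end{proof}

\section{The shift and the stability estimate}\label{s:proof}

Iterating Proposition~\ref{p:step} with smaller and smaller steps produces the path of the shock.

\begin{lemma}\label{l:path}
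There is an $S$-Lipschitz path $X\colon[0,T]\to\R$ with $X(0)=0$ such that $\varphi(t)=\phi(t,X(t))$ satisfies
\begin{align}\label{eq:path}
2a\,\varphi'\,dt\geq\frac aM(X'-\sigma)^2\,dt-\gamma
\end{align}
as measures on $[0,T]$, where $\gamma(A)=\mu_-(\{(t,X(t))\colon t\in A\})$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:path}]
Starting from $(0,0)$, apply Proposition~\ref{p:step} $2^n$ times with $\tau=2^{-n}T$, and join the successive points by segments. This gives $S$-Lipschitz paths $X_n$. Along a subsequence, $X_n\to X$ uniformly and $X_n'\rightharpoonup X'$ weakly in $L^2$.

Let $t_1<t_2$ be dyadic multiples of $T$. For large $n$, adding up the steps between $t_1$ and $t_2$ yields
\begin{align*}
2a\big(\phi(t_2,X_n(t_2))-\phi(t_1,X_n(t_1))\big)\geq\frac aM\int_{t_1}^{t_2}(X_n'-\sigma)^2\,dt-\mu_-(U_n).
\end{align*}
Here $U_n$ is the union of the corresponding rectangles $K$, which overlap only along lines $\{t\}\times\R$. Any neighborhood of the compact graph of $X$ over $[t_1,t_2]$ eventually contains $U_n$, so $\limsup\mu_-(U_n)\leq\gamma([t_1,t_2])$. By weak lower semicontinuity of the $L^2$ norm, \eqref{eq:path} holds on $[t_1,t_2]$. The measures in \eqref{eq:path} have no atoms, so the inequality extends from dyadic intervals to all Borel sets.
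\end{proof}

It remains to insert this path in the entropy balance.

\begin{proof}[Proof of Theorem~\ref{t:main}]
With $X$ as in Lemma~\ref{l:path}, set $h(t)=X(t)-\sigma t$ and
\begin{align*}
\bar u(t,x)=u^{shock}(t,x-h(t))=u_0^{shock}(x-X(t)).
\end{align*}
Taking $k=0$ in \eqref{eq:diff}, we see that
\begin{align}\label{eq:split}
\eta(u|\bar u)=\eta(u|a)+2a\mathbf 1_{x>X}\,\partial_x\phi,\qquad
q(u;\bar u)=q(u;a)-2a\mathbf 1_{x>X}\,\partial_t\phi.
\end{align}
Fix $t\in[0,T]$, and let $\psi\geq0$ be Lipschitz with bounded support in $[0,t]\times\R$. Green's formula on $\{x>X\}$ reads
\begin{align*}
\Big[\int_{X}^\infty\psi\,\partial_x\phi\,dx\Big]_0^t
&=\int_0^t\!\int_{X}^\infty(\partial_t\psi\,\partial_x\phi-\partial_x\psi\,\partial_t\phi)\,dx\,ds
-\int_0^t\psi(s,X(s))\varphi'(s)\,ds.
\end{align*}
For smooth $\phi$ this is an integration by parts. It extends to Lipschitz $\phi$ by mollification, since $\nabla\phi$, $\partial_x\phi(0,\cdot)$, $\partial_x\phi(t,\cdot)$ and $\varphi'$ all pass to the limit weakly-$*$ in $L^\infty$. Multiply this formula by $2a$, and add \eqref{eq:rel} with $v=a$ tested against $\psi$. In view of \eqref{eq:split} we get
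\begin{align*}
\Big[\int\psi\,\eta(u|\bar u)\,dx\Big]_0^t
&=\int_0^t\!\int\big(\partial_t\psi\,\eta(u|\bar u)+\partial_x\psi\,q(u;\bar u)\big)\,dx\,ds\\
&\quad+\int\psi\,d\mu-2a\int_0^t\psi(s,X(s))\varphi'(s)\,ds.
\end{align*}
By \eqref{eq:path}, the second line is at most
\begin{align*}
\int\psi\,d\mu+\int\psi\,d\mu_--\frac aM\int_0^t\psi(s,X(s))h'(s)^2\,ds,
\end{align*}
and the first two terms add up to $\int\psi\,d\mu_+$. Now choose
\begin{align*}
\psi(s,x)=\omega\Big(\frac{|x|-R-S(t-s)}{\e}\Big),\qquad\omega(y)=\min(1,(1-y)_+).
\end{align*}
Then $\partial_t\psi=-S|\partial_x\psi|$, so the double integral is nonpositive because $|q(u;\bar u)|\leq S\eta(u|\bar u)$. As $\e\to0$, the function $\psi$ decreases to the indicator of the trapezoid
\begin{align*}
B=\{(s,x)\colon0\leq s\leq t,\ |x|\leq R+S(t-s)\}.
\end{align*}
After multiplying by $2$ we arrive at
\begin{align*}
&\int_{-R}^R|u(t,x)-\bar u(t,x)|^2\,dx+\frac{2a}{M}\int_0^t\mathbf 1_B(s,X(s))\,h'(s)^2\,ds\\
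&\qquad\leq\int_{-R-St}^{R+St}|u_0-u_0^{shock}|^2\,dx+2\mu_+(B).
\end{align*}
Dropping the second term on the left gives \eqref{eq:stab}. For $R=St$ the trapezoid contains the graph of $X$ over $[0,t]$, because $|X(s)|\leq Ss$. Dropping the first term then gives \eqref{eq:drift}, since $2a=u_\ell-u_r$.
\end{proof}

\end{document}
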